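\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Color-octet $J/\psi$ polarization in $Z^0$ decays\\ to all orders in soft gluon emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polarization of soft color-octet $J/\psi$'s in $Z^0$ decays is calculated to all orders in $\alpha_s\ln(1/x)$, where $x=2E_{J/\psi}/M_Z$. The result is exact in the $J/\psi$ velocity and in the number of colors. We find that the longitudinal fraction $\eta_8$ is fixed by the unpolarized energy spectrum, through a relation that contains neither $\alpha_s$ nor any NRQCD matrix element. Both spectra are obtained as single integrals. We prove that, at every nonzero velocity, soft radiation raises $\eta_8$ monotonically from its tree-level value to an explicit limit below $1/3$. For a fast $J/\psi$ this limit is $1/4$, whereas the tree-level value tends to zero. The leading logarithms of the energy-integrated fraction are also summed in closed form.
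\end{abstract}

\maketitle

The color-octet mechanism \cite{fleming} of nonrelativistic QCD (NRQCD) \cite{bbl} lets a $J/\psi$ inherit the spin of a virtual gluon \cite{chowise}, and polarization has long been one of its main tests. The polarized fragmentation functions are known at next-to-leading order \cite{bene,nloff}. The $^3S_1^{(8)}$ gluon fragmentation function has recently been calculated one order further \cite{nnlo}, and its threshold double logarithms have been resummed \cite{threshold}. These results apply when the energy $E$ of the quarkonium is much larger than its mass $M$.

In $Z^0$ decays, however, the octet spectrum from $Z^0\to q\bar q+J/\psi$ peaks at $E\approx 2M$ \cite{keung}. There the fragmentation approximation fails, and higher orders are enhanced by powers of $\ln(1/x)$, with $x=2E/M_Z$. Baek, Ko, Lee and Song \cite{baek} calculated the longitudinal fraction at tree level. They found $19\%$ for the octet and $29\%$ for the singlet channel, and proposed its energy dependence as a probe of the mechanism. Later studies treated the next-to-leading singlet rate \cite{liwang} and the evolution of the octet spectrum \cite{ernstrom,boyd}. In particular, Boyd, Leibovich and Rothstein \cite{boyd} summed the double logarithms of the unpolarized spectrum for $E\gg M$. For $E\sim M$, Marchesini and Mueller \cite{mm} showed that the spin-summed yield of heavy quark pairs obeys a BFKL-type equation at large $N_c$, and Marchesini and Onofri \cite{mo} diagonalized that equation. Related methods have been applied to soft gluons and light hadrons \cite{celestial}. To our knowledge, these logarithms have not been summed for the polarization.

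In this work, we sum all terms $\alpha_s^{2+j}\ln^j(1/x)$ in the longitudinal and the total octet spectra, keeping their exact dependence on $E/M$ and $N_c$. There are three main results. The unpolarized spectrum determines the polarization, Eq.~(\ref{sumrule}). The two spectra are given by Eqs.~(\ref{ntot}) and (\ref{nlong}). Their ratio grows monotonically under the evolution, between the sharp bounds of Eq.~(\ref{bounds}). The soft limit of Ref.~\cite{baek} is the $j=0$ term, and it turns out to be the lower bound.

We use two factorization properties as input. The first is NRQCD factorization at leading order in the relative velocity $v$, with heavy quark spin symmetry, as in Ref.~\cite{baek}. A gluon of virtuality $M^2=4m_c^2$ then becomes a $J/\psi$ with the same momentum and polarization, with probability
\begin{equation}
P_g=\frac{\pi\alpha_s}{24m_c^3}\langle{\cal O}_8^{J/\psi}(^3S_1)\rangle .
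\end{equation}
The second is the factorization of soft radiation at finite $N_c$ \cite{caron}. Up to powers of $x$, partons much harder than the $J/\psi$ act as Wilson lines with null directions $a_i$ and color charges $T_i$, where $\sum_iT_i=0$. The leading logarithms are obtained by evolving the lowest-order Wilson line matrix element with the one-loop kernel, Eq.~(\ref{kernel}), over the interval
\begin{equation}
\tau=\frac{N_c}{\pi}\int_E^{M_Z/2}\frac{d\omega}{\omega}\,\alpha_s(\omega).
\end{equation}
At lowest order the Wilson lines create the $c\bar c$ pair through a single gluon, which selects the $^3S_1^{(8)}$ state. Other states cost a further power of $\alpha_s$. Processes in which a primary quark enters the bound state, such as singlet charm fragmentation, are suppressed by powers of $x$.

Write the $J/\psi$ four-velocity in the $Z^0$ rest frame as $u=(\cosh y,\hat{\bf p}\sinh y)$, so that $E=M\cosh y$. For a real polarization vector $e$, the emission amplitude is $(g_s/M)\sum_iT_i\,(a_i\cdot e)/(a_i\cdot u)$. Since $e\cdot u=0$, the vector $e$ is tangent to the hyperboloid $u^2=1$, and we denote the derivative along it by $\nabla_e$. Color conservation gives
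\begin{equation}
\frac14\Big(\sum_iT_i\frac{a_i\cdot e}{a_i\cdot u}\Big)^2
=-\sum_{i<j}T_i\cdot T_j\,(\nabla_e\phi_{a_ia_j})^2,
\qquad
\phi_{ab}(u)=\frac12\ln\frac{a\cdot u}{b\cdot u}.
\label{dipoles}
\end{equation}
We check in the Appendix that the evolution preserves this two-body color structure for any $N_c$. Its only effect is to replace $(\nabla_e\phi_{ab})^2$ by the solution of
\begin{equation}
\partial_\tau F^e_{ab}=\int\frac{d\Omega_r}{4\pi}\,w_{ab}(r)
\left[F^e_{ar}+F^e_{rb}-F^e_{ab}\right],
\qquad F^e_{ab}\big|_{\tau=0}=(\nabla_e\phi_{ab})^2,
\label{evol}
\end{equation}
where $r=(1,\hat{\bf r})$ and $w_{ab}(r)=a\cdot b/(a\cdot r\;b\cdot r)$. This is the equation of Ref.~\cite{mm} with a polarized initial condition.

Now let $a$ and $b$ be the directions of the primary quarks, for which $-T_a\cdot T_b=C_F$. Let $\langle\cdots\rangle$ denote the average over $\hat{\bf p}$. After this average nothing depends on the quark axis, so the $Z^0$ polarization drops out, as it does at tree level \cite{baek}. With the phase space $M^2\sinh^2y\,dy\,d\Omega/(16\pi^3)$ we obtain
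\begin{equation}
\frac{d\Gamma_{8,e}}{dy}={\cal N}\,n_e(y,\tau),\qquad
n_e=\sinh^2y\,\langle F^e_{ab}\rangle,\qquad
{\cal N}=\frac{4C_F\alpha_s}{\pi}P_g\,\Gamma(Z^0\to q\bar q).
\end{equation}
We write $n_L$ for helicity zero, $n_T$ for the sum of the two transverse states, and $n=n_L+n_T$. The longitudinal fraction is $\eta_8=n_L/n$. It is measured through the lepton distribution $1+\alpha\cos^2\theta_l^*$ in the helicity frame, where $\alpha=(1-3\eta_8)/(1+\eta_8)$.

We first show that $n$ determines $n_L$, without solving Eq.~(\ref{evol}). The hyperboloid has the metric $dy^2+\sinh^2y\,d\Omega^2$. (For an earlier use of this geometry for Wilson lines, see Ref.~\cite{chien}.) For null $a$ one has $\nabla^2(a\cdot u)=3\,a\cdot u$ and $|\nabla(a\cdot u)|^2=(a\cdot u)^2$, so that $\nabla^2\ln(a\cdot u)=2$. The constant cancels in $\phi_{ab}$, which is therefore harmonic:
\begin{equation}
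\partial_y\left(\sinh^2y\,\partial_y\phi_{ab}\right)+\nabla_\Omega^2\phi_{ab}=0 .
\label{laplace}
\end{equation}
The longitudinal polarization vector is $\partial u/\partial y$. Hence, at $\tau=0$ and for an arbitrary pair $a,b$,
\begin{equation}
n_L=\sinh^2y\,\langle(\partial_y\phi_{ab})^2\rangle,\qquad
n_T=\langle|\nabla_\Omega\phi_{ab}|^2\rangle .
\end{equation}
Multiply Eq.~(\ref{laplace}) by $2\sinh^2y\,\partial_y\phi_{ab}$, average over the sphere, and integrate the second term by parts. The result is $\partial_y(\sinh^2y\;n_L)=\sinh^2y\;\partial_yn_T$, or
\begin{equation}
2\,\partial_y(\sinh y\;n_L)=\sinh y\;\partial_y n .
\label{local}
\end{equation}
This constraint is linear, and it holds for every pair $a,b$. The kernel of Eq.~(\ref{evol}) is also linear, and it does not involve $u$. Therefore Eq.~(\ref{local}) holds at every order in $\tau$. Integrating from $y=0$, we find
\begin{equation}
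\eta_8(y,\tau)=\frac12-\frac{1}{2\sinh y}\int_0^ydy'\,\cosh y'\,
\frac{n(y',\tau)}{n(y,\tau)} .
\label{sumrule}
\end{equation}

In an experiment at fixed $M_Z$, $\tau$ varies over the range of this integral by about $(N_c\alpha_s/\pi)\ln(E/M)$. For fixed $E/M$ this is an $O(\alpha_s)$ effect with no large logarithm. With $p^2=E^2-M^2$, Eq.~(\ref{sumrule}) then becomes a relation between observables,
\begin{equation}
\eta_8(E)=\frac12-\frac{\int_M^E dE'\,E'\,(d\Gamma_8/dE')}{2p^2\,(d\Gamma_8/dE)}
+O(\alpha_s)+O(x).
\label{exp}
\end{equation}
The derivation makes no reference to the hard process, so it applies equally to soft quarkonia in $W$ or Higgs boson decays. By Eq.~(\ref{local}), an unpolarized yield can satisfy the relation only if it follows pure phase space, $n\propto\sinh^2y$.

The spectra themselves are derived in the Appendix. They are
\begin{align}
n(y,\tau)&=\int_0^\infty dk\,\Phi(k)\,e^{\tau\chi(k)}\,\sinh y\,\sin ky,
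\label{ntot}\\
n_L(y,\tau)&=\int_0^\infty dk\,\frac{\Phi(k)\,e^{\tau\chi(k)}}{2(4+k^2)}
\left[(2+k^2)\sinh y\sin ky+k\cosh y\cos ky-\frac{\sin ky}{\sinh y}\right],
\label{nlong}
\end{align}
where, with $\Psi$ the digamma function,
\begin{equation}
\Phi(k)=\frac{\pi}{2}\,\frac{\sinh(\pi k/2)}{\cosh^2(\pi k/2)},\qquad
\chi(k)=2\Psi(1)-\Psi\Big(\frac{1+ik}{2}\Big)-\Psi\Big(\frac{1-ik}{2}\Big).
\end{equation}
In terms of $G(y)=\int_0^y\zeta\tanh\zeta\,d\zeta$, the first two orders are
\begin{align}
n&=y\tanh y+2\tau\,G(y)\tanh y+O(\tau^2),\nonumber\\
n_L&=\frac12-\frac{y}{\sinh2y}
+\tau\left[y\coth y-1-\frac{2G(y)}{\sinh 2y}\right]+O(\tau^2).
\label{first}
\end{align}

We also prove in the Appendix that, \emph{for every $y>0$, $\eta_8(y,\tau)$ is a strictly increasing function of $\tau$, and for $\tau>0$}
\begin{equation}
\eta_{\min}(y)<\eta_8(y,\tau)<\eta_{\max}(y)<\frac13 ,
\label{bounds}
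\end{equation}
\emph{where}
\begin{equation}
\eta_{\min}(y)=\frac{\sinh2y-2y}{4y\sinh^2y},\qquad
\eta_{\max}(y)=\frac14+\frac{\sinh2y-2y}{16y\sinh^2y}
=\frac{1+\eta_{\min}(y)}{4}
\label{limits}
\end{equation}
\emph{are its limits as $\tau\to0$ and $\tau\to\infty$.} Soft radiation thus always weakens the transverse polarization, but it cannot remove it. Indeed $\frac13-\eta_{\max}=\frac14(\frac13-\eta_{\min})$, so at every velocity more than one quarter of the tree-level spin alignment survives. The bounds do not depend on the value of $\alpha_s$ or on the scales chosen in $\tau$. At large $y$, $\eta_{\min}\simeq1/(2y)$ and $\eta_{\max}\to1/4$, which correspond to $\alpha\to1$ and $\alpha\to1/5$.

Our formulas can be compared with earlier calculations in three ways. First, let $\lambda=M^2/M_Z^2$, so that $x=2\sqrt\lambda\cosh y$, and let $B=(1+\lambda)(1+\lambda-x)$. The complete tree-level octet spectra of Ref.~\cite{baek} can be rewritten as
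\begin{align}
\frac{d\Gamma^{\rm tree}_{8,\rm TOT}}{dy}&={\cal N}\left[B\,y\tanh y
+2\lambda\sinh y\,(y\cosh y-\sinh y)\right],\nonumber\\
\frac{d\Gamma^{\rm tree}_{8,L}}{dy}&={\cal N}B\left[\frac12-\frac{y}{\sinh2y}\right].
\label{tree}
\end{align}
As $x\to0$ at fixed $y$, they reduce to the $\tau=0$ terms of Eq.~(\ref{first}), including the normalization. The $O(x)$ corrections cancel in their ratio.

Second, the highest power of $y$ at each order in $\tau$ is (see the Appendix)
\begin{equation}
n\simeq\frac12\sum_{j\ge0}\frac{\tau^j(2y)^{j+1}}{j!\,(j+1)!},\qquad
n_L\simeq\frac12\sum_{j\ge0}\frac{\tau^j(2y)^j}{(j!)^2}
=\frac12I_0\big(\sqrt{8\tau y}\big).
\label{dla}
\end{equation}
At fixed coupling $\tau=(N_c\alpha_s/\pi)\ln(1/x)$, and $2y\simeq\ln(x^2/\lambda)$. The first series is then the unpolarized result in Eq.~(16) of Ref.~\cite{boyd}.

Third, the longitudinal gluon fragmentation function is $P_g(N_c\alpha_s/\pi)(1-z)/z$ \cite{bene}. Folding its $1/z$ term with the gluon spectrum, which is proportional to $n$, and adding the tree-level term gives $n_L\simeq\frac12+\int_0^\tau d\tau'\,n(y,\tau')$. The two series in Eq.~(\ref{dla}) satisfy this relation.

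Equation (\ref{dla}) also gives the leading logarithms of the integrated fraction. Each order in $\alpha_s$ adds at most one power of $\ln(1/x)$ at fixed $y$ and, by collinear factorization, at most one power of $y$ at fixed $x$. Thus Eq.~(\ref{dla}) contains all terms of highest total degree. Set $Y=\ln(M_Z/M)$ and $\gamma_0^2=N_c\alpha_s/(2\pi)$, so that $\tau\simeq2\gamma_0^2(Y-y)$. Termwise integration over $0<y<Y$ gives
\begin{equation}
\Gamma_{8,\rm TOT}\simeq{\cal N}\,\frac{\cosh2\gamma_0Y-1}{4\gamma_0^2},\qquad
\Gamma_{8,L}\simeq{\cal N}\,\frac{\sinh2\gamma_0Y}{4\gamma_0},\qquad
\frac{\Gamma_{8,L}}{\Gamma_{8,\rm TOT}}\simeq\gamma_0\coth\gamma_0Y ,
\label{total}
\end{equation}
for large $Y$ at fixed $\alpha_sY^2$. The tree-level fraction falls as $1/Y$, but the resummed fraction stays above $\gamma_0$, which is of order $\sqrt{\alpha_s}$. This formula is asymptotic and should not be used numerically at $Y=3.4$, where $1/Y=0.30$ is far from the tree-level value $0.19$.

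For $Z^0$ decays the full $y$ dependence is needed. Table~\ref{table1} lists values of the closed forms at three energies. At tree level the soft limit reproduces $\eta_8$ to about $0.005$ or better up to $E\approx12$~GeV. The first radiative term raises $\eta_8$ by $0.01$--$0.02$, and lowers $\alpha$ by between a fifth and a third. One can retain the exact tree-level kinematics by multiplying the two lines of Eq.~(\ref{tree}) by $n(y,\tau)/n(y,0)$ and $n_L(y,\tau)/n_L(y,0)$, respectively. With Eq.~(\ref{first}), a coarse integration by hand then moves the integrated fraction from $0.19$ to about $0.21$.

These numbers show the size of the soft logarithms only. Since $\tau$ is moderate at the $Z^0$ pole, the $O(\alpha_s)$ terms without $\ln(1/x)$ may be comparable, and we have not calculated them. They include the $^1S_0^{(8)}$ and $^3P_J^{(8)}$ channels, whose weight depends on their matrix elements. We have also omitted the collinear logarithms at $x\sim1$, corrections in $v^2$, electromagnetic production and feed-down. The formulas apply with the appropriate mass and matrix element to direct $\Upsilon$ production and to the $\psi'$, which is free of $\chi_c$ feed-down.

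To conclude, we have extended the prediction for the color-octet $J/\psi$ polarization in $Z^0$ decays from tree level to all orders in the leading soft logarithms. To this accuracy the polarization is fixed by the energy spectrum, and it lies in the band of Eq.~(\ref{bounds}). A high-luminosity $Z^0$ factory could test the mechanism by measuring both sides of Eq.~(\ref{exp}) in the same sample.

\section*{Appendix}

Here we derive Eqs.~(\ref{evol}), (\ref{ntot})--(\ref{limits}) and (\ref{dla}).

\emph{Color structure.} Let $S_m$ be a soft matrix element, regarded as a color operator on $m$ Wilson lines. The one-loop evolution of Ref.~\cite{caron}, Eq.~(2.14) there, reads in our notation
\begin{equation}
\partial_\tau S_m=\frac1{N_c}\sum_{i\ne j}\int\frac{d\Omega_r}{4\pi}\,w_{ij}(r)
\left[\frac12\{T_i\cdot T_j,S_m\}-T_i^A\,S_{m+1}^{AB}\,T_j^B\right],
\label{kernel}
\end{equation}
where $A,B$ are the color indices of an added gluon in the direction $r$. Its weak-field limit is known to be the BFKL equation \cite{caron}, and we verify the case we need directly. Take $S_m=-\sum_{i<j}T_i\cdot T_jF_{ij}$ for all $m$, with $F$ symmetric. Then
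\begin{equation}
S^{AB}_{m+1}=S_m\delta^{AB}+if^{CAB}\sum_lT_l^CF_{lr}.
\end{equation}
After symmetrization in $i$ and $j$, the first term combines with the anticommutator into $\frac12[T_i^A,[T_j^A,S_m]]$. Only the pair $ij$ in $S_m$ contributes, and $[T_i^A,[T_j^A,T_i\cdot T_j]]=-N_cT_i\cdot T_j$. This part of the bracket in Eq.~(\ref{kernel}) is therefore $\frac12N_cT_i\cdot T_jF_{ij}$.

The second term contributes $-if^{CAB}\sum_lT_i^AT_l^CT_j^BF_{lr}$. For $l\ne i,j$ this is antisymmetric in $i$ and $j$, and cancels in the sum. For $l=i$ or $l=j$, the identity $f^{ABC}T^AT^B=\frac i2N_cT^C$ reduces it to $-\frac12N_cT_i\cdot T_jF_{lr}$. Altogether,
\begin{equation}
\partial_\tau S_m=-\sum_{i<j}T_i\cdot T_j\int\frac{d\Omega_r}{4\pi}\,
w_{ij}(r)\,[F_{ir}+F_{rj}-F_{ij}],
\end{equation}
which is Eq.~(\ref{evol}). The integral converges because $F_{ar}\to0$ as $r\to a$.

\emph{Solution.} Summed over polarizations, the initial condition is
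\begin{equation}
F_{ab}\big|_{\tau=0}=\xi\equiv\frac{a\cdot b}{2\,(a\cdot u)(b\cdot u)} .
\end{equation}
The measure $d\Omega_r\,w_{ab}(r)$ is Lorentz invariant, since $w_{ab}$ is homogeneous of degree $-2$ in $r$. We may therefore solve Eq.~(\ref{evol}) in the $J/\psi$ rest frame, where $\xi=(1-\cos\theta_{ab})/2$, and average over $\hat{\bf p}$ afterwards. For functions of this variable, Ref.~\cite{mo} (Eqs.~(2.11) and (5.11) there) shows that the equation becomes
\begin{equation}
\partial_\tau F(\xi)=\int_0^1\frac{dt}{1-t}\left[\frac{F(t\xi)}{t}-F(\xi)\right]
+\int_\xi^1\frac{dt}{1-t}\left[F(\xi/t)-F(\xi)\right],
\label{moeq}
\end{equation}
and that the Legendre function $P_{(-1+ik)/2}(2/\xi-1)$ is an eigenfunction with eigenvalue $\chi(k)$. Mehler's formula,
\begin{equation}
\frac1{1+z}=\pi\int_0^\infty d\nu\,\frac{\nu\tanh\pi\nu}{\cosh\pi\nu}\,P_{-1/2+i\nu}(z),
\end{equation}
with $z=2/\xi-1$ and $k=2\nu$, expands the initial condition in these functions. Hence
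\begin{equation}
F(\xi,\tau)=\int_0^\infty dk\,k\,\Phi(k)\,e^{\tau\chi(k)}P_{(-1+ik)/2}(2/\xi-1).
\end{equation}

To average over $\hat{\bf p}$, take $a,b=(1,0,0,\pm1)$ and
\begin{equation}
u=(\cosh\rho\cosh\zeta,\ \sinh\rho\cos\varphi,\ \sinh\rho\sin\varphi,\ \cosh\rho\sinh\zeta).
\end{equation}
Then $\xi=1/\cosh^2\rho$ and $2/\xi-1=\cosh2\rho$. On functions of $\rho$ the Laplacian is $\partial_\rho^2+2\coth2\rho\,\partial_\rho$, so Legendre's equation states that $\nabla^2P=-(1+k^2)P$. The average $\langle P\rangle$ obeys the same equation, depends only on $y$, and equals 1 at $y=0$. The radial equation is $\partial_y^2(\sinh y\,\langle P\rangle)=-k^2\sinh y\,\langle P\rangle$, and therefore
\begin{equation}
\langle P\rangle=\frac{\sin ky}{k\sinh y}.
\end{equation}
This proves Eq.~(\ref{ntot}). Equation (\ref{nlong}) follows from Eq.~(\ref{local}) and the identity
\begin{align}
&\partial_y\left[(2+k^2)\sinh^2y\sin ky+k\sinh y\cosh y\cos ky-\sin ky\right]\nonumber\\
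&\qquad=(4+k^2)\sinh y\;\partial_y(\sinh y\sin ky),
\end{align}
in which the square bracket vanishes at $y=0$.

For the first two orders, Eq.~(\ref{moeq}) gives $F=\xi+\tau\,\xi\ln(1/\xi)+O(\tau^2)$. At fixed $y$ we have $\xi=\cosh^2\zeta/\cosh^2y$ and $\hat p_z=\tanh\zeta/\tanh y$. Thus, for any function $f$,
\begin{equation}
\sinh^2y\,\langle\xi f(\xi)\rangle=\tanh y\int_0^yd\zeta\,
f\!\left(\frac{\cosh^2\zeta}{\cosh^2y}\right).
\end{equation}
An integration by parts gives the first line of Eq.~(\ref{first}), and Eq.~(\ref{sumrule}) gives the second.

\emph{Monotonicity and bounds.} Equation (\ref{sumrule}) implies a comparison rule. If the ratio $n_1/n_2$ of two positive spectra increases strictly with $y$, then $n_1(y')/n_1(y)<n_2(y')/n_2(y)$ for $y'<y$, and so $n_1$ has the larger longitudinal fraction. We show below that $n(y,\tau+\delta)/n(y,\tau)$ increases strictly with $y$ for $\delta>0$.

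We use two standard facts, in the manner of the theory of total positivity \cite{karlin}. The covariance of two nondecreasing functions of a random variable is nonnegative, and it is positive if neither is almost surely constant. Log-concavity of probability densities is preserved by convolution and by nondegenerate limits in distribution.

The product formulas for $\sinh$ and $\cosh$, and the series for $\Psi$, give
\begin{equation}
\Phi(k)e^{\tau\chi(k)}=\frac{\pi^2}{4}16^\tau k\prod_{m\ {\rm odd}}\Lambda_m(k^2),\qquad
\Lambda_m(s)=\frac{1+s/(m+1)^2}{(1+s/m^2)^2}
\exp\left[-\frac{4\tau s}{m(m^2+s)}\right],
\label{product}
\end{equation}
where $m=1,3,5,\ldots$. Put $q=s+m^2$, $c=4\tau m$ and $d=2m+1$. Up to a positive constant, $\Lambda_m(s)$ equals
\begin{equation}
\left(\frac1q+\frac d{q^2}\right)e^{c/q}=\int_0^\infty d\sigma\,e^{-q\sigma}h(\sigma),
\qquad h(\sigma)=\sum_{j\ge0}b_j\frac{\sigma^j}{j!},\qquad
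b_j=\frac{c^{j-1}(c+dj)}{j!}.
\end{equation}
For $\tau=0$, $h=1+d\sigma$ is log-concave. For $\tau>0$, the ratio
\begin{equation}
\frac{b_{j+1}}{b_j}=\frac{c}{j+1}\left(1+\frac{d}{c+dj}\right)
\end{equation}
decreases with $j$. Now $h'/h$ is the mean of this ratio with weights $b_j\sigma^j/j!$. Its derivative with respect to $\ln\sigma$ is the covariance of the ratio with $j$, which is negative. So $h$ is again log-concave. Since $\Lambda_m(0)=1$, each $\Lambda_m$ is the Laplace transform of a log-concave probability density on $(0,\infty)$, proportional to $e^{-m^2\sigma}h(\sigma)$.

The means $-\Lambda_m'(0)=O(m^{-2})$ are summable. The infinite convolution therefore converges to a log-concave density $p_\tau(\sigma)$, positive on $(0,\infty)$, whose Laplace transform is $\prod_m\Lambda_m$. Inserting it into Eq.~(\ref{ntot}) and doing the Gaussian integral over $k$, we get
\begin{equation}
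n(y,\tau)=\frac{\pi^{5/2}}{16}\,16^\tau\,y\sinh y
\int_0^\infty\frac{d\sigma}{\sigma^{3/2}}\,e^{-y^2/4\sigma}\,p_\tau(\sigma).
\label{mixture}
\end{equation}
In particular $n>0$.

The exponential factor in $\Lambda_m$ is by itself the Laplace transform of a probability measure on $[0,\infty)$, as one sees by expanding $e^{c/q}$. Hence $p_{\tau+\delta}$ is the convolution of $p_\tau$ with a probability measure $\mu_\delta$ on $[0,\infty)$ that is not concentrated at zero. By log-concavity, $p_\tau(\sigma-t)/p_\tau(\sigma)$ is nondecreasing in $\sigma$ for each $t\ge0$. It follows that
\begin{equation}
R(\sigma)\equiv\frac{p_{\tau+\delta}(\sigma)}{p_\tau(\sigma)}
=\int\mu_\delta(dt)\,\frac{p_\tau(\sigma-t)}{p_\tau(\sigma)}
\end{equation}
is nondecreasing, and it is not constant because $p_{\tau+\delta}\ne p_\tau$. The ratio $n(y,\tau+\delta)/n(y,\tau)$ is the mean of $R$ with the weight in Eq.~(\ref{mixture}). Its derivative with respect to $y^2$ is the covariance of $R$ with $-1/(4\sigma)$, which is positive. By the comparison rule, $\eta_8$ increases strictly with $\tau$. Its value at $\tau=0$ is $\eta_{\min}$, by Eq.~(\ref{first}).

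Equation (\ref{mixture}) also shows that $n/(y\sinh y)$ decreases strictly with $y$. So $\eta_8$ is smaller than the value that Eq.~(\ref{sumrule}) assigns to the spectrum $y\sinh y$, and this value is $\eta_{\max}$. In turn $y\sinh y/\sinh^2y$ decreases, and the spectrum $\sinh^2y$ gives $1/3$. Finally,
\begin{equation}
\chi(k)=4\ln2-\sum_{m\ {\rm odd}}\frac{4k^2}{m(m^2+k^2)}
\end{equation}
decreases strictly for $k>0$. As $\tau\to\infty$, the weight $k\Phi e^{\tau\chi}$ therefore concentrates at $k=0$. The ratio of the integrands of Eqs.~(\ref{nlong}) and (\ref{ntot}) tends there to $\eta_{\max}$. This completes the proof.

\emph{Large $y$.} Extend the $k$ integrals to the whole real line and set $\gamma=(1+ik)/2$. Use $2+k^2+ik=(1+ik)(2-ik)$ in Eq.~(\ref{nlong}). Up to terms exponentially small in $y$,
\begin{equation}
\{n,\ n_L\}=\frac12\int_{1/2-i\infty}^{1/2+i\infty}\frac{d\gamma}{2\pi i}\,
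\frac{\pi^2\cos\pi\gamma}{\sin^2\pi\gamma}\,e^{2\gamma y+\tau\chi}
\left\{1,\ \frac{\gamma}{1+2\gamma}\right\}.
\end{equation}
At each order in $\tau$, shift the contour to ${\rm Re}\,\gamma=-1/4$. The remaining integral is exponentially small, and the only pole crossed is at $\gamma=0$. There $\pi^2\cos\pi\gamma/\sin^2\pi\gamma\simeq1/\gamma^2$ and $\chi\simeq1/\gamma$. At order $\tau^j$ the leading poles in the two integrands are thus $\gamma^{-j-2}/j!$ and $\gamma^{-j-1}/j!$, and their residues give Eq.~(\ref{dla}).

\begin{thebibliography}{99}
\bibitem{fleming} E. Braaten and S. Fleming, Phys. Rev. Lett. {\bf 74}, 3327 (1995).
\bibitem{bbl} G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{chowise} P. Cho and M. B. Wise, Phys. Lett. B {\bf 346}, 129 (1995).
\bibitem{bene} M. Beneke and I. Z. Rothstein, Phys. Lett. B {\bf 372}, 157 (1996).
\bibitem{nloff} E. Braaten and J. Lee, Nucl. Phys. B {\bf 586}, 427 (2000); Y.-Q. Ma, J.-W. Qiu and H. Zhang, arXiv:1501.04556.
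\bibitem{nnlo} F. Feng, Y. Jia and W.-L. Sang, arXiv:2606.23594.
\bibitem{threshold} H. S. Chung, U-R. Kim and J. Lee, arXiv:2602.12611.
\bibitem{keung} K. Cheung, W.-Y. Keung and T. C. Yuan, Phys. Rev. Lett. {\bf 76}, 877 (1996); P. Cho, Phys. Lett. B {\bf 368}, 171 (1996); S. Baek, P. Ko, J. Lee and H. S. Song, hep-ph/9607236.
\bibitem{baek} S. Baek, P. Ko, J. Lee and H. S. Song, hep-ph/9701208.
\bibitem{liwang} R. Li and J.-X. Wang, arXiv:1007.2368.
\bibitem{ernstrom} P. Ernstr\"om, L. L\"onnblad and M. V\"anttinen, hep-ph/9612408.
\bibitem{boyd} C. G. Boyd, A. K. Leibovich and I. Z. Rothstein, hep-ph/9810364.
\bibitem{mm} G. Marchesini and A. H. Mueller, hep-ph/0308284.
\bibitem{mo} G. Marchesini and E. Onofri, hep-ph/0404242.
\bibitem{celestial} E. Avsar, Y. Hatta and T. Matsuo, arXiv:0903.4285; D. Neill and F. Ringer, arXiv:2003.02275.
\bibitem{caron} S. Caron-Huot, arXiv:1501.03754. The one-loop kernel at finite $N_c$ is due to H. Weigert, Nucl. Phys. B {\bf 685}, 321 (2004).
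\bibitem{chien} Y.-T. Chien, M. D. Schwartz, D. Simmons-Duffin and I. W. Stewart, Phys. Rev. D {\bf 85}, 045010 (2012).
\bibitem{karlin} S. Karlin, {\it Total Positivity} (Stanford University Press, 1968); A. Saumard and J. A. Wellner, Statist. Surv. {\bf 8}, 45 (2014).
\end{thebibliography}

\begin{table}[h]
\caption{Values of $\eta_8\,/\,\alpha$ for direct $J/\psi$ production. We use $M=3.1$~GeV, $M_Z=91.2$~GeV, and one-loop running with five flavors from $\alpha_s(M_Z)=0.118$. The first-order row is the ratio of the two truncated series in Eq.~(\ref{first}). The last three rows refer to the soft limit.}
\label{table1}
\begin{tabular}{l|c|c|c}
\hline\hline
 & $y=1$ & $y=1.5$ & $y=2$\\
\hline
$E$ (GeV) & 4.8 & 7.3 & 11.7\\
$\tau$ & 0.35 & 0.27 & 0.19\\
\hline
Complete tree level \cite{baek} & 0.294 / 0.09 & 0.256 / 0.18 & 0.216 / 0.29\\
Lower bound $\eta_{\min}$ ($\tau=0$) & 0.294 / 0.09 & 0.258 / 0.18 & 0.221 / 0.28\\
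First order in $\tau$ (this work) & 0.307 / 0.06 & 0.276 / 0.13 & 0.241 / 0.22\\
Upper bound $\eta_{\max}$ (this work) & 0.324 / 0.02 & 0.314 / 0.04 & 0.305 / 0.06\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
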